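\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\MMN}{\mathcal{MM}_{\rm Nori}}
\newcommand{\Dh}{\mathcal{D}}
\newcommand{\Dall}{\mathcal{D}_{\rm all}}
\newcommand{\Dgood}{\mathcal{D}_{\rm good}}
\newcommand{\Gmot}{G_{\rm mot}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
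\newcommand{\Pe}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}

\begin{document}
\title{On the torsor of formal periods: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By a theorem of Nori, Kontsevich's formal periods are the functions on a torsor under the motivic Galois group of $\Q$. We give a short proof that stays inside the cohomology of pairs of varieties. The main step shows that a multiplicative endomorphism of singular cohomology is invertible as soon as it is invertible on $H^1(\G_m)$. The geometric lemmas, including the Basic Lemma, are proved in the appendices.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $X$ be a variety over $\Q$ and $Y\subset X$ a closed subvariety. Integrating a relative de Rham class $\omega$ over a relative cycle $\gamma$ gives a complex number
\[ \int_\gamma\omega, \]
a \emph{period} of $(X,Y)$. These numbers are the coefficients of the comparison isomorphism
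\[ \per: H^n_\dR(X,Y)\otimes\C\longrightarrow H^n(X(\C),Y(\C);\Q)\otimes\C . \]
They obey three evident rules: bilinearity, change of variables and the formula of Stokes. Kontsevich \cite{Ko} introduced the algebra in which only these rules hold. We use the version of Huber and M\"uller-Stach \cite{HM}.

\begin{defn}\label{formal}
Let $P^+$ be the $\Q$-vector space with one generator $(X,Y,\omega,\gamma)$ for each $X\supset Y$ as above, $\omega\in H^n_\dR(X,Y)$ and $\gamma\in H_n(X(\C),Y(\C);\Q)$, subject to:
\begin{enumerate}
\item the generator is bilinear in $(\omega,\gamma)$;
\item $(X,Y,f^*\omega,\gamma)=(X',Y',\omega,f_*\gamma)$ for $f:(X,Y)\to(X',Y')$;
\item $(X,Y,\partial\omega,\gamma)=(Y,Z,\omega,\partial\gamma)$ for $X\supset Y\supset Z$, where $\partial$ denotes the connecting maps of the triple.
\end{enumerate}
Generators are multiplied by taking the product of the pairs and the cross products of the classes. The algebra $P$ of \emph{formal periods} arises from $P^+$ by inverting $(\G_m,\{1\},dt/t,S^1)$.
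\end{defn}

Nori's category $\MMN$ of mixed motives over $\Q$ is defined as the category of representations of an affine monoid scheme $\Gmot$, see Definition~\ref{nori}. This note proves the following.

\begin{thm}[Nori; \cite{Ko} Theorem 6, \cite{HM}]\label{intro}
The monoid $\Gmot$ is a group, so that $\MMN$ is a neutral Tannakian category with Galois group $\Gmot$. The scheme $\Spec(P)$ is a $\Gmot$-torsor.
\end{thm}

Kontsevich states the theorem without proof. A proof along Nori's lines was worked out in \cite{HM} and, in full detail, in the book \cite{HMbook}. It has three substantial parts. The first is the universal property of Nori's diagram category. The second is a functor from complexes of varieties to the derived category of motives, built from rigidified \v{C}ech covers and compatible filtrations on all their intersections. The third is rigidity. It needs motives with supports, a purity statement proved by deformation to the normal cone, and a criterion based on submonoids of algebraic groups.

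Barbieri-Viale, Huber and Prest \cite{BHP} and Barbieri-Viale \cite{BV} obtain the tensor structure and rigidity from Voevodsky's triangulated category of motives instead. This presupposes the duality theorem for that category. The link with Nori's definition is then made by a realization of Voevodsky motives in Nori motives, for which see also \cite{CG}.

Our proof uses none of these constructions. A point of $\Gmot$ is a compatible family $g$ of endomorphisms of cohomology groups, given at first only for pairs with cohomology in a single degree. We work with one such $g$ and show three things.
\begin{enumerate}
\item It extends uniquely to all pairs. One affine variety and one cellular complex per pair suffice for this. Compatibility with coboundaries is then automatic.
\item The extension respects all cross products, by a dimension count.
\item The extension is invertible. If $U$ is smooth of dimension $d$, then $g$ multiplies the class of the diagonal in $H^*_c(U)\otimes H^*(U)$ by $c^d$, where $c$ is the scalar by which it acts on $H^1(\G_m)$. This is a matrix identity $MJN^t=c^dJ$ with $J$ invertible, so $M$ and $N$ are invertible. The five lemma does the rest.
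\end{enumerate}
The points of $\Spec(P)$ are families of the same kind from de Rham to singular cohomology. Once they are known to be invertible, they visibly form a torsor.

Several ingredients are borrowed. Cellular filtrations and the use of the diagonal for duality are Nori's ideas, see \cite{Le,HM}. The proof of the Basic Lemma is Beilinson's \cite{Be}, in the normal crossings form found in \cite{HMbook}. The presentation of Nori's coalgebra by generators and relations is in \cite{Ar2} and \cite{HM}, and the role of the Basic Lemma in separating K\"unneth components is stressed in \cite{BHP}. Affine replacements are due to Jouanolou \cite{Jo} for quasi-projective varieties, and Arapura \cite{Ar1} combined them with cellular filtrations. For arbitrary separated varieties their existence is a recent theorem of Gorinov and Kosolapov \cite{GK}. Step (3) is modelled on the fact that morphisms between tensor functors on a rigid category are invertible (\cite{DM} Proposition 1.13), and on the comparison theorems for Weil cohomologies in \cite{CD,Ay}. Our contribution is the direct argument for (1)--(3), which needs no category of motives, no dual objects and no motivic Gysin map.

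Section~\ref{sect1} contains the definitions and step (1). Section~\ref{sect2} contains steps (2) and (3), and Section~\ref{sect3} deduces the torsor structure. Appendix~\ref{appA} states the classical results that we take as known: excision, Artin vanishing, resolution of singularities, Poincar\'e--Lefschetz duality and the de Rham comparison. None of them concerns motives. Appendix~\ref{appB} constructs affine models and Appendix~\ref{appC} constructs good pairs. The appendices do not depend on the results of the main text.

\section{Basics on Nori Motives}\label{sect1}
Our conventions are as follows.
\begin{itemize}
\item Varieties are reduced, separated and of finite type over $\Q$. They need not be quasi-projective or connected. Closed subsets and fibre products carry the reduced structure, and $\dim\emptyset=-1$.
\item A \emph{pair} $p=(X,Y)$ consists of a variety and a closed subset. It is \emph{affine} if $X$ is. We put $(X,Y)\times(X',Y')=(X\times X',\,Y\times X'\cup X\times Y')$.
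\item $H^n(p)=H^n(X(\C),Y(\C);\Q)$, and $H_n(p)$ is its dual. The cross product in homology is normalized by $\langle a\times a',\gamma\times\gamma'\rangle=\langle a,\gamma\rangle\langle a',\gamma'\rangle$. Classes of different degrees pair to zero.
\item $T$ stands for either $H$ or $H_\dR$, and $R$ for a commutative $\Q$-algebra.
\end{itemize}

\begin{defn}
The directed graph $\Dall$ has vertices $(p,n)$, with $p$ a pair and $n\in\Z$. It has an edge $f^*:(p',n)\to(p,n)$ for each morphism $f:p\to p'$, and an edge $\partial:(Y,Z,n-1)\to(X,Y,n)$ for each triple $X\supset Y\supset Z$. A vertex $(p,n)$ is \emph{good} if $H^j(p)=0$ for all $j\neq n$. The good vertices span a full subgraph $\Dgood$.

For $v=(p,n)$ write $T(v)=T^n(p)$. A \emph{transformation} $\phi:T_R\to H_R$ on a subgraph $\Dh$ is a family of $R$-linear maps $T(v)\otimes R\to H(v)\otimes R$, for $v\in\Dh$, which commutes with the edges of $\Dh$. For $R=\Q$ these form the space $\Hom(T|_\Dh,H|_\Dh)$.
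\end{defn}

By the K\"unneth formula, the product $(p\times p',n+n')$ of good vertices is good.

\begin{defn}[Nori, see \cite{Le,HM}]\label{nori}
Let
\[ A^\eff=\colim_F\End(H|_F)^\vee, \]
where $F$ runs over the full subgraphs of $\Dgood$ with finitely many vertices. The comultiplication is dual to composition. The product of the matrix coefficients $g\mapsto\langle ga,\gamma\rangle$ and $g\mapsto\langle ga',\gamma'\rangle$ is $g\mapsto\langle g(a\times a'),\gamma\times\gamma'\rangle$. Let $\chi\in A^\eff$ send $g$ to the scalar by which it acts on the line $H^1(\G_m,\{1\})$. Put
\[ A=A^\eff[\chi^{-1}],\qquad \Gmot=\Spec(A). \]
Then $\MMN$ is the tensor category of finite dimensional $A$-comodules.
\end{defn}

\subsection*{Generators and relations}
Let $P(\Dh,T)$ be the vector space generated by symbols $[a,\gamma]$, bilinear in $a\in T(v)$ and $\gamma\in H(v)^\vee$ for $v\in\Dh$, with the relations $[ea,\gamma]=[a,e^\vee\gamma]$ for all edges $e$ of $\Dh$. Thus $P^+=P(\Dall,H_\dR)$. The next lemma shows in particular that the products in Definitions~\ref{formal} and~\ref{nori} are well defined.

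\begin{lemma}\label{symbols}
Let $\Dh$ be $\Dall$ or $\Dgood$.
\begin{enumerate}
\item The formula $\lambda[a,\gamma]=\langle\phi a,\gamma\rangle$ is a bijection between $\Q$-linear maps $\lambda:P(\Dh,T)\to R$ and transformations $\phi:T_R\to H_R$ on $\Dh$.
\item The rule $[a,\gamma][a',\gamma']=[a\times a',\gamma\times\gamma']$ makes $P(\Dh,T)$ a commutative algebra. Its unit is the symbol $[1,1]$ of the point.
\item $P(\Dh,T)=\colim_F\Hom(T|_F,H|_F)^\vee$, with $F\subset\Dh$ finite and full. In particular $P(\Dgood,H)=A^\eff$ as algebras.
\end{enumerate}
\end{lemma}
\begin{proof}
As all $H(v)$ have finite dimension, (1) restates the relations. For the same reason the finite dimensional space $P(F,T)$ has dual $\Hom(T|_F,H|_F)$. Dualizing and passing to the colimit gives (3).

For (2), the rule is associative and unital on symbols. It is symmetric, because exchanging the factors introduces the same sign in $a\times a'$ and in $\gamma\times\gamma'$. It respects the relations for $f^*$ by naturality. For a triple $X\supset Y\supset Z$ and a pair $p'=(X',Y')$, put $Y_1=Y\times X'\cup X\times Y'$ and $Z_1=Z\times X'\cup X\times Y'$. Let $\kappa$ be the composite
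\[ T^{m-1}((Y,Z)\times p')\xleftarrow{\ \sim\ }T^{m-1}(Y_1,Z_1)\xrightarrow{\ \partial\ }T^m((X,Y)\times p'), \]
where the first map is excision. These vertices are good if the given ones are, so $[\kappa x,\xi]=[x,\kappa^\vee\xi]$ in $P(\Dh,T)$. We have $\kappa(a\times a')=\pm\partial a\times a'$ with a sign depending only on the degrees. Hence $\kappa^\vee(\gamma\times\gamma')=\pm\partial^\vee\gamma\times\gamma'$ with the same sign, and $[\partial a\times a',\gamma\times\gamma']=[a\times a',\partial^\vee\gamma\times\gamma']$.
\end{proof}

\begin{rem}
In \cite{HM} the graph is localized rather than the algebra. One takes a copy $v(n)$ of each vertex for every $n\in\Z$ and adds edges $(v\times(\G_m,\{1\},1))(n)\to v(n+1)$. By the proof of (3), the resulting bialgebra is $\bigoplus_nA^\eff$ modulo $(x\chi)_n=x_{n+1}$. The map $x_n\mapsto x\chi^n$ identifies it with $A$, so the two definitions agree.
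\end{rem}

\subsection*{From good pairs to all pairs}

\begin{prop}\label{extend}
Every $g\in\End(H|_{\Dgood})$ has a unique extension $\tilde g\in\End(H|_{\Dall})$. Consequently $A^\eff\to P(\Dall,H)$ is an isomorphism of algebras.
\end{prop}
\begin{proof}
By Lemma~\ref{symbols}, the first assertion says that the transpose of this algebra homomorphism is bijective. So it implies the second.

\emph{Affine pairs.} Let $p$ be affine and let $F$ be a cellular filtration of $p$ (Definition~\ref{cellular}). The terms and differentials of the cellular complex \eqref{complex} are vertices and edges of $\Dgood$. Hence $g$ induces an endomorphism $g_F$ of its cohomology $H^*(p)$, and $g_F$ is natural for morphisms that preserve the filtrations. Let $f:p\to p'$ be any morphism of affine pairs, with cellular filtrations $F$ and $F'$. Lemma~\ref{filtrations} gives a cellular filtration $F''$ of $p'$ with $F''_n\supset F'_n\cup f(F_n)$. Then
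\[ f^*g_{F'}=f^*g_{F''}=g_Ff^*. \]
The case $f=\id$ shows that $\tilde g=g_F$ does not depend on $F$. The general case shows that $\tilde g$ commutes with all $f^*$.

\emph{Arbitrary pairs.} Choose an affine model $\tilde X\to X$ of every variety (Lemma~\ref{model}), taking the identity if $X$ is affine. For $p=(X,Y)$ let $\tilde p$ be its inverse image in $\tilde X$. Define $\tilde g$ on $H^*(p)$ through the isomorphism $H^*(p)\cong H^*(\tilde p)$. Given $f:p_1\to p_2$, let $q$ be the inverse image of $p_1$ in $\tilde X_1\times_{X_2}\tilde X_2$. This variety is closed in $\tilde X_1\times\tilde X_2$, hence affine. Affine models remain cohomology isomorphisms after base change, so $f^*$ is identified with
\[ H^*(\tilde p_2)\longrightarrow H^*(q)\xleftarrow{\ \sim\ }H^*(\tilde p_1). \]
It therefore commutes with $\tilde g$.

\emph{Agreement with $g$, and uniqueness.} Fix $p=(X,Y)$ and $n\geq0$. Take $B_0\subset B\subset S$ and $u:(S,B_0)\to p$ as in Corollary~\ref{skeleton}. Since $H^n(B,B_0)=0$ by Fact~\ref{artin}, we have an injection and a surjection
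\begin{equation}\label{zigzag}
H^n(p)\hookrightarrow H^n(S,B_0)\twoheadleftarrow H^n(S,B).
\end{equation}
A family commuting with these two maps is determined at $(p,n)$ by its value at the good vertex $(S,B,n)$. This proves uniqueness. At $(S,B,n)$ we have $\tilde g=g$: use the cellular filtration with $F_j=B$ for $j<n$ and $F_j=S$ for $j\geq n$. If $(p,n)$ is good, then so is $(S,B_0,n)$, by Corollary~\ref{skeleton} and Fact~\ref{artin}. In that case both $g$ and $\tilde g$ commute with \eqref{zigzag}, so they agree at $(p,n)$.

\emph{Coboundaries.} The coboundary of a triple $X\supset Y\supset Z$ factors through the pull-back $H^{n-1}(Y,Z)\to H^{n-1}(Y)$. So it suffices to show, for $n\geq1$, that
\[ \theta_{X,Y}=\tilde g\partial-\partial\tilde g:H^{n-1}(Y)\longrightarrow H^n(X,Y) \]
vanishes. This map is natural in the pair. By Lemma~\ref{basic} there is $C\subset B$ of dimension $<n-1$ with $(B,C,n-1)$ good. The map $H^{n-1}(B,C)\to H^{n-1}(B)$ is onto, since $H^{n-1}(C)=0$. As $g$ commutes with the edge $(B,C,n-1)\to(S,B,n)$, we get $\theta_{S,B}=0$. The map $H^{n-1}(B)\to H^{n-1}(B_0)$ is onto, since $H^n(B,B_0)=0$. So $\theta_{S,B_0}=0$. Finally $u^*$ is injective on $H^n(X,Y)$, so $\theta_{X,Y}=0$.
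\end{proof}

\section{Main Theorem}\label{sect2}
From now on all transformations are defined on $\Dall$.

\begin{defn}
A transformation $\phi:T_R\to H_R$ is \emph{multiplicative} if $\phi(1)=1$ on the point and $\phi(a\times a')=\phi a\times\phi a'$ for all classes on all pairs. Let $M(T,R)$ be the set of multiplicative transformations which are bijective at the vertex $(\G_m,\{1\},1)$.
\end{defn}

\begin{prop}\label{points}
Naturally in $R$, we have
\[ \Spec(P)(R)=M(H_\dR,R),\qquad \Gmot(R)=M(H,R). \]
The monoid law on $\Gmot(R)$ is composition.
\end{prop}
\begin{proof}
Let $\lambda:P(\Dall,T)\to R$ be linear and let $\phi$ be the corresponding transformation. Consider the equations
\begin{equation}\label{mult}
\langle\phi(a\times a'),\gamma\times\gamma'\rangle=\langle\phi a,\gamma\rangle\langle\phi a',\gamma'\rangle
\end{equation}
for $a\in T^i(p)$, $a'\in T^{i'}(p')$, $\gamma\in H_n(p)$, $\gamma'\in H_{n'}(p')$ and $i+i'=n+n'$. The map $\lambda$ respects products if and only if they hold for $(n,n')=(i,i')$. By the K\"unneth formula, $\phi$ respects cross products if and only if all of them hold.

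We claim that the equations with $(n,n')\neq(i,i')$ are automatic. By symmetry assume $n<i$, so that the right side is zero. Take $u:(S,B_0)\to p$ from Corollary~\ref{skeleton} in degree $n$. Then $u_*$ is onto on $H_n$, so $\gamma=u_*\gamma_0$. On the other hand $u^*a=0$, because $S$ is affine of dimension $<i$. The left side of \eqref{mult} is therefore $\langle\phi(u^*a\times a'),\gamma_0\times\gamma'\rangle=0$.

Thus algebra homomorphisms correspond to multiplicative transformations. Inverting a nonzero symbol of $(\G_m,\{1\},1)$ imposes bijectivity at that vertex. This proves the formula for $P$, and by Proposition~\ref{extend} also the one for $\Gmot$. The law on $\Gmot(R)$ is composition on good pairs, and a transformation is determined by its restriction to them.
\end{proof}

\subsection*{Invertibility}
Fix $g\in M(H,R)$ and let $c\in R^\times$ be the scalar by which it acts on $H^1(\G_m,\{1\})$. When $g$ acts on a cohomology group, we tacitly extend scalars to $R$. The K\"unneth isomorphism identifies $g$ on a product with $g\otimes g$. Hence $g$ commutes with the projections to K\"unneth components. It also commutes with cup products and fixes $1\in H^0(X)$ for every $X$.

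\begin{lemma}\label{tate}
For $N\geq1$, the transformation $g$ acts on $H^2(\Pe^N)$ by $c$.
\end{lemma}
\begin{proof}
Apply the construction of Lemma~\ref{model} to the two standard charts of $\Pe^1$. It gives an affine model $\Gamma=\Gamma_1\cup\Gamma_2$ with $\Gamma_1\cong\Gamma_2\cong\A^2$ and $\Gamma_1\cap\Gamma_2\cong\G_m$. Each map in
\[ H^2(\Pe^N)\to H^2(\Pe^1)\to H^2(\Gamma)\leftarrow H^2(\Gamma,\Gamma_2)\to H^2(\Gamma_1,\G_m)\xleftarrow{\partial}H^1(\G_m,\{1\}) \]
is an isomorphism and comes from an edge of $\Dall$.
\end{proof}

\begin{lemma}\label{smooth}
Let $U$ be a dense open subset of a smooth projective variety $W$. Then $g$ is bijective on $H^*(U)$.
\end{lemma}
\begin{proof}
We may assume that $W\subset\Pe^N$ has pure dimension $d$. Put $D=W\sm U$. The diagonal $\Delta$ of $U$ is closed in $W\times U$ and does not meet $D\times U$. The space
\[ L=\ker\Bigl(H^{2d}(W\times U,D\times U)\to H^{2d}\bigl((W\times U)\sm\Delta,D\times U\bigr)\Bigr) \]
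is the kernel of an edge, so it is stable under $g$. Let $W_\alpha$ be the connected components of $W(\C)$. By the exact sequence of a triple of spaces, $L$ is spanned by the diagonal classes $\delta_\alpha$ of Fact~\ref{duality}(1).

Restriction identifies $H^0(W)$ with $H^0(U)$. A K\"unneth projection, pull-back and the cup product give a map
\[ \rho:L\to H^{2d}(W,D)\otimes H^0(U)\to H^{2d}(W)\otimes H^0(W)\to H^{2d}(W) \]
which commutes with $g$. It sends $\delta_\alpha$ to the class of a point of $W_\alpha$. These classes form a basis of $H^{2d}(W)$, so $\rho$ is an isomorphism.

Let $h\in H^2(W)$ be the hyperplane class, and put $\delta=\sum_\alpha\deg(W_\alpha)\delta_\alpha$. Then $\rho(\delta)=h^d$. By Lemma~\ref{tate} we have $g(h^d)=c^dh^d$, and hence
\[ g\delta=c^d\delta. \]
All degrees are positive, so $\delta\in H^*(W,D)\otimes H^*(U)$ is a non-degenerate tensor by Fact~\ref{duality}(1). Choose bases of the two factors. Let $J$ be the invertible matrix of $\delta$, and let $M_1,M_2$ be the matrices of $g$. The last equation reads $M_1JM_2^t=c^dJ$. Therefore $\det M_2$ is a unit.
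\end{proof}

\begin{thm}\label{main}
Every $g\in M(H,R)$ is bijective on $H^*(X,Y)$ for every pair $(X,Y)$.
\end{thm}
\begin{proof}
By the five lemma, if $g$ is bijective on two of $H^*(X)$, $H^*(Y)$ and $H^*(X,Y)$, then it is bijective on the third. So it suffices to treat $H^*(X)$. We use induction on $\dim X$, starting from the empty variety.

By Fact~\ref{resolution} there are a proper map $\pi:U\to X$, with $U$ as in Lemma~\ref{smooth}, and a closed subset $Z\subset X$ such that $\pi$ is an isomorphism over $X\sm Z$ and both $Z$ and $\pi^{-1}Z$ have dimension $<\dim X$. Then $g$ is bijective on $H^*(U)$ and on $H^*(\pi^{-1}Z)$, hence on $H^*(U,\pi^{-1}Z)$. By excision it is bijective on $H^*(X,Z)$. As it is bijective on $H^*(Z)$, it is so on $H^*(X)$.
\end{proof}

\begin{cor}\label{group}
$\Gmot$ is an affine group scheme. The category $\MMN$ is neutral Tannakian, and its Galois group with respect to singular cohomology is $\Gmot$.
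\end{cor}
\begin{proof}
The inverse of a bijective multiplicative transformation is again one. So the monoid $\Gmot(R)$ is a group for every $R$. Comodules over $A$ are representations of $\Gmot$, and an affine group scheme is the group of tensor automorphisms of the forgetful functor on its finite dimensional representations (\cite{DM} Proposition 2.8).
\end{proof}

\section{The torsor $\Spec(P)$}\label{sect3}
By Proposition~\ref{points}, composition $(g,\phi)\mapsto g\circ\phi$ is an action of $\Gmot$ on $\Spec(P)$, defined over $\Q$. Together with Corollary~\ref{group}, the following completes the proof of Theorem~\ref{intro}.

\begin{thm}
The scheme $\Spec(P)$ is faithfully flat over $\Q$, and
\[ \Gmot\times\Spec(P)\longrightarrow\Spec(P)\times\Spec(P),\qquad(g,\phi)\longmapsto(g\circ\phi,\phi) \]
is an isomorphism. The complex point $\per$ trivializes this torsor over $\C$.
\end{thm}
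\begin{proof}
By Fact~\ref{derham} we have $\per\in M(H_\dR,\C)$. Hence $P\neq0$, which is faithful flatness over a field.

Let $\phi\in M(H_\dR,R)$. After extending scalars to $R\otimes\C$, the composite $\phi\circ\per^{-1}$ lies in $M(H,R\otimes\C)$. It is bijective by Theorem~\ref{main}. Since $R\otimes\C$ is faithfully flat over $R$, the transformation $\phi$ is bijective. For any $\phi'\in M(H_\dR,R)$ there is thus exactly one $g\in M(H,R)$ with $g\circ\phi=\phi'$, namely $\phi'\circ\phi^{-1}$.
\end{proof}

\begin{rem}
The ternary operation $(\phi_1,\phi_2,\phi_3)\mapsto\phi_1\phi_2^{-1}\phi_3$ gives the map $P\to P\otimes P\otimes P$ of \cite{Ko,HM}. If $\Pi$ is the matrix of formal periods of a vertex, it sends $\Pi_{ij}$ to $\sum_{k,l}\Pi_{ik}\otimes(\Pi^{-1})_{kl}\otimes\Pi_{lj}$.
\end{rem}

\appendix
\section{Classical facts}\label{appA}
A complex variety can be triangulated so that finitely many given closed subvarieties are subcomplexes. The groups $H^*(p)$ are finite dimensional and satisfy the K\"unneth formula. Besides this and elementary algebraic topology, we use the results below. For the first two see e.g.\ \cite{HMbook} Chapter 2.

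\begin{fact}[Excision]\label{excision}
Let $\pi:X'\to X$ be proper and an isomorphism over $X\sm Y$, with $Y$ closed. Then $\pi^*:H^*(X,Y)\to H^*(X',\pi^{-1}Y)$ is an isomorphism.
\end{fact}

\begin{fact}[Artin vanishing]\label{artin}
If $(X,Y)$ is affine, then $H^j(X,Y)=0$ for $j>\dim(X\sm Y)$.
\end{fact}

\begin{fact}[Resolution, \cite{Hi}]\label{resolution}
Let $U$ be a smooth dense open subset of a projective variety $\bar U$. There is a morphism $W\to\bar U$, an isomorphism over $U$, with $W$ smooth projective and $W\sm U$ a simple normal crossings divisor.

Together with Chow's lemma this gives, for every variety $X$, an open subset of a smooth projective variety with a proper map to $X$ which is an isomorphism over a dense open set with dense preimage.
\end{fact}

\begin{fact}[Poincar\'e--Lefschetz duality]\label{duality}
Let $W$ be smooth projective of pure dimension $d$.
\begin{enumerate}
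\item Let $U=W\sm D$ be open and dense, with diagonal $\Delta$. Let $W_\alpha$ be the connected components of $W(\C)$, and let $U_\alpha$, $D_\alpha$ be their intersections with $U(\C)$, $D(\C)$. Each $U_\alpha$ is connected, and the Thom classes of the diagonals of the $U_\alpha$ form a basis of $H^{2d}(W\times U,(W\times U)\sm\Delta)$. The image $\delta_\alpha$ of such a class in $H^{2d}(W\times U,D\times U)$ is a non-degenerate tensor in $H^*(W_\alpha,D_\alpha)\otimes H^*(U_\alpha)$. For $x\in U_\alpha$ it restricts to the class of a point on $W_\alpha\times\{x\}$.
\item Let $D_0,D_\infty$ be divisors without common component whose union has simple normal crossings. Then $H^j(W\sm D_\infty,D_0\sm D_\infty)$ is dual to $H^{2d-j}(W\sm D_0,D_\infty\sm D_0)$.
\end{enumerate}
\end{fact}
The non-degeneracy in (1) is duality in its slant product form, \cite{Sp} Theorem 6.2.17. Part (2) is duality for a manifold whose boundary is cut in two pieces (\cite{Ha} Theorem 3.43), applied to the complement of a regular neighbourhood of $D_0\cup D_\infty$. See also \cite{HMbook} Chapter 2.

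\begin{fact}[De Rham comparison; \cite{Gr}, \cite{Hu}, \cite{HMbook} Part I]\label{derham}
The isomorphisms $\per:H^n_\dR(p)\otimes\C\to H^n(p)\otimes\C$ respect pull-backs, coboundaries, cross products and the unit. In particular, the K\"unneth formula and Facts~\ref{excision} and~\ref{artin} hold for $H_\dR$.
\end{fact}

\section{Affine models}\label{appB}
For the existence of affine models see \cite{Jo,GK}. We need a version that is stable under base change, and its explicit shape for $\Pe^1$, so we give a construction.

\begin{lemma}\label{model}
Every variety $X$ has an \emph{affine model}: a morphism $\tilde X\to X$ with $\tilde X$ affine such that $X'\times_X\tilde X\to X'$ induces an isomorphism on $H^*$ for every morphism of varieties $f:X'\to X$.
\end{lemma}
By the five lemma, the same then holds for pairs over $X$ and their inverse images.
\begin{proof}
Choose a finite affine open cover $(U_a)$ of $X$ and closed immersions $e_a:U_a\to V_a$ into affine spaces. Put $V=\prod_aV_a$ and
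\[ \Gamma_a=\{(x,v)\in U_a\times V\mid v_a=e_a(x)\},\qquad\tilde X=\bigcup_a\Gamma_a\subset X\times V. \]
Each projection $\Gamma_a\to V$ is a closed immersion. As $X$ is separated, $\Gamma_a$ is closed in $X\times V$. It also follows that $\tilde X\to V$ is proper with finite fibres. So this map is finite, and $\tilde X$ is affine.

The variety $X'$ is covered by the open sets $U'_a=f^{-1}U_a$, and $X'\times_X\tilde X$ is covered by the closed sets $\Gamma'_a=X'\times_X\Gamma_a$. For a nonempty set $I$ of indices,
\[ \bigcap_{a\in I}\Gamma'_a\;\cong\;\Bigl(\bigcap_{a\in I}U'_a\Bigr)\times\prod_{b\notin I}V_b, \]
and the projection to $\bigcap_{a\in I}U'_a$ is a homotopy equivalence on complex points. Both covers have a Mayer--Vietoris spectral sequence, since one consists of open sets and the other of subcomplexes. The projection is an isomorphism on the $E_1$-terms, hence on the abutments.
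\end{proof}

\section{Constructing good pairs}\label{appC}

\begin{lemma}[Basic Lemma; Beilinson, Nori]\label{basic}
Let $(X,Y)$ be an affine pair and $n\geq0$, with $\dim(X\sm Y)\leq n$. There is a closed subset $Y'\supset Y$ with $\dim(Y'\sm Y)<n$ such that $(X,Y',n)$ is good.
\end{lemma}
\begin{proof}
Add to $Y$ the singular locus of $X\sm Y$ and its components of dimension $<n$. Then $U=X\sm Y$ is smooth of pure dimension $n$. If $U=\emptyset$ or $n=0$, we are done by Fact~\ref{artin}.

Otherwise embed $X\subset\A^N$ and apply Fact~\ref{resolution} to the closure $\bar U\subset\Pe^N$. Let $D_\infty\subset W\sm U$ be the preimage of the hyperplane at infinity. Let $D_0$ be the union of the remaining components of $W\sm U$ and a general hyperplane section $E$ of $W$ in some projective embedding. By Bertini's theorem, $D_0\cup D_\infty$ has simple normal crossings. The variety $W\sm D_0$ is affine, being the complement of a divisor in the smooth affine variety $W\sm E$.

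Put $Y'=Y\cup(E\cap U)$. The map $W\sm D_\infty\to X$ is proper and an isomorphism over $X\sm Y'$, and the preimage of $Y'$ is $D_0\sm D_\infty$. Facts~\ref{excision} and~\ref{duality}(2) give
\[ H^j(X,Y')\cong H^j(W\sm D_\infty,D_0\sm D_\infty)\cong H^{2n-j}(W\sm D_0,D_\infty\sm D_0)^\vee. \]
By Fact~\ref{artin}, the left side vanishes for $j>n$ and the right side for $j<n$.
\end{proof}

\begin{defn}\label{cellular}
A \emph{cellular filtration} of an affine pair $(X,Y)$ is a chain of closed subsets $Y=F_{-1}\subset F_0\subset F_1\subset\cdots$, equal to $X$ for large indices, such that $\dim(F_n\sm Y)\leq n$ and $(F_n,F_{n-1},n)$ is good for all $n\geq0$.
\end{defn}

The exact sequences of triples give $H^j(X,F_n)=0$ for $j\leq n$ and $H^j(F_n,Y)=0$ for $j>n$. Exactly as for a CW pair (\cite{Ha} Theorems 2.35 and 3.5), the maps
\[ H^n(X,Y)\hookrightarrow H^n(F_n,Y)\twoheadleftarrow H^n(F_n,F_{n-1}) \]
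then identify $H^*(X,Y)$ with the cohomology of the \emph{cellular complex}
\begin{equation}\label{complex}
0\to H^0(F_0,F_{-1})\xrightarrow{\partial}H^1(F_1,F_0)\xrightarrow{\partial}H^2(F_2,F_1)\xrightarrow{\partial}\cdots.
\end{equation}
This identification is natural for morphisms that preserve the filtrations.

\begin{lemma}\label{filtrations}
Every affine pair has a cellular filtration. If $f:p\to p'$ is a morphism of affine pairs with cellular filtrations $F$ and $F'$, then $p'$ has a cellular filtration $F''$ with $F''_n\supset F'_n\cup f(F_n)$ for all $n$.
\end{lemma}
\begin{proof}
Let $(X,Y)$ be affine and let $Y=Z_{-1}\subset Z_0\subset\cdots$ be closed subsets with $\dim(Z_n\sm Y)\leq n$. We construct a cellular filtration $G$ with $G_n\supset Z_n$. Put $G_n=X$ for $n\geq\dim X$. Given $G_n$ with $n\geq0$, obtain $G_{n-1}$ by applying Lemma~\ref{basic} to $(G_n,Z_{n-1})$. Then $\dim(G_{n-1}\sm Y)\leq n-1$, and in particular $G_{-1}=Y$.

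For the first assertion take $Z_n=Y$. For the second, work in $p'$ and let $Z_n$ be the union of $F'_n$ and the closure of $f(F_n\sm F_{-1})$.
\end{proof}

\begin{cor}\label{skeleton}
Let $p$ be any pair and $n\geq0$. There are an affine variety $S$ of dimension $\leq n$, closed subsets $B_0\subset B\subset S$ of dimension $<n$, and a morphism $u:(S,B_0)\to p$ such that:
\begin{enumerate}
\item $u^*$ is bijective on $H^j$ for $j<n$ and injective on $H^n$;
\item $(S,B,n)$ is good.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma~\ref{model} we may assume that $p=(X,Y)$ is affine. Choose a cellular filtration $F$. Since $H^j(X,F_n)=0$ for $j\leq n$, the inclusion $(F_n,Y)\to p$ has property (1). Let $S$ be the closure of $F_n\sm Y$, and let $B_0=S\cap Y$. Then $B_0$ is nowhere dense in $S$, so $\dim B_0<n$. By excision $H^*(F_n,Y)\cong H^*(S,B_0)$. Lemma~\ref{basic}, applied to $(S,B_0)$, provides $B$.
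\end{proof}

\end{document}
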